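# Necessary and sufficient conditions for time periodicity in randomized collision models

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum system that collides with ancillae at random times can settle into regular oscillations. Dynamical symmetries are known to produce such oscillations when all the random maps share a stationary state. Here we solve the long-time problem for every finite-dimensional system and every collision map, with continuously distributed waiting times. A frequency survives in a single realization if and only if there is a dynamical symmetry on the recurrent subspace. We also show that everything the system remembers is stored in one explicit, non-random algebra, while the rest is forgotten exponentially fast. This second theorem holds for general random channels with continuous, possibly correlated disorder, and needs neither unitality nor irreducibility. As an application, we determine all persistent frequencies of an XXZ ring with a lossy site in terms of its dark states.

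---

A clock is useful because it is more regular than the process that powers it. Randomized collision models [1] offer a simple quantum setting for this effect: a system evolves freely and is disturbed at random times by fresh ancillae. Guarnieri *et al.* [2] showed that an operator obeying two dynamical-symmetry conditions generates an undamped oscillation in such a model, and the stability of the effect was studied in Ref. [3]. Their criterion is only sufficient, and it uses a state that is stationary for every waiting time. Their long-time formula further assumes that no other modes persist. Its derivation (Supplementary Section C of the arXiv version) also passes from eigenvalues to singular values, which is not valid for non-normal maps.

For a single channel or a time-independent Lindblad equation, the asymptotic dynamics and its relation to dynamical symmetries are well understood [4–8]. Less is known when the map changes at every step. Much of the theory of random products treats the regime where the initial state is forgotten [9–11]. Ekblad and Schenker proved ergodic theorems for reducible processes [12] and analyzed the periodicity of irreducible ones [13]. The closest classifications of surviving information are Ekblad's multiplicative ergodic theorem for unital channels [14] and the theory of Yoshida and Hamazaki for time-dependent Lindblad equations with Hermitian jump operators [15]. Both require the maximally mixed state to be stationary, which excludes loss and cooling.

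In this work we treat arbitrary collision maps. Theorem 1 gives a necessary and sufficient condition for oscillation, and the amplitude of every spectral line in almost every realization. Theorem 2 gives the full asymptotic state. Its main ingredient is a rigidity property: for a connected family of channels, the surviving information always occupies a fixed algebra. Without connectedness this is false. All proofs are in the Supplementary Material, and $\hbar=1$.

*Exact conditions for time periodicity.—* Let $H$ be the Hamiltonian of a system of dimension $d$. A collision lasts a time $\tau$ and has interaction-picture Kraus operators $K_k$, with $\sum_kK_k^\dagger K_k=\mathbb 1$. One collision followed by a waiting time $\theta$ is the channel

$$\Lambda_\theta[\rho]=\sum_kA_k(\theta)\rho A_k(\theta)^\dagger,\qquad A_k(\theta)=e^{-iH(\tau+\theta)}K_k. \tag{1}$$

At time $t_n=\sum_{j\le n}(\tau+\theta_j)$ the state is $\rho_n=\Lambda_{\theta_n}\cdots\Lambda_{\theta_1}[\rho_0]$. We use the following assumption on the timing.

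**(J)** The $\theta_j\ge0$ are independent and identically distributed with finite mean, and the support of their law has a finite accumulation point.

Any law with finite mean and a continuous component qualifies, including the exponential law of Ref. [2].

The *recurrent subspace* $R$ is the span of the minimal nonzero subspaces invariant under $H$ and all $K_k$. The averaged channel $\mathbb E\Lambda_\theta$ has a stationary state $\bar\omega$ whose support is exactly $R$. This state need not be stationary for any individual $\Lambda_\theta$. The *dynamical symmetries* of frequency $\lambda$ form the space

$$\mathcal C_\lambda=\{\Xi\in\mathcal B(R):\ [H,\Xi]=\lambda\Xi,\ \ [K_k,\Xi]=0\ \ \forall k\}, \tag{2}$$

where $H$ and $K_k$ are restricted to $R$. Operators on $R$ are extended by zero when needed.

**Theorem 1.** *Assume* (J). *There is $c>0$ such that, with probability one, the following hold for all initial states and all real $\lambda$ simultaneously.*

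*(a) Each $\Xi\in\mathcal C_\lambda$ has an amplitude $r(\Xi)$ such that*

$$\mathrm{Tr}[\Xi^\dagger\rho_n]=r(\Xi)\,e^{-i\lambda t_n}+O(e^{-cn}). \tag{3}$$

*If $\rho_0$ is supported in $R$, then $r(\Xi)=\mathrm{Tr}[\Xi^\dagger\rho_0]$.*

*(b) If $\{\Xi_i\}$ is a basis of $\mathcal C_\lambda$ with $\mathrm{Tr}[\Xi_i^\dagger\Xi_j\bar\omega]=\delta_{ij}$, then*

$$\tilde\rho(\lambda):=\lim_{n\to\infty}\frac1n\sum_{j=0}^{n-1}e^{i\lambda t_j}\rho_j=\sum_i r(\Xi_i)\,\Xi_i\,\bar\omega. \tag{4}$$

*In particular, some observable has a spectral line at $\lambda$ for some initial state if and only if $\mathcal C_\lambda\neq\{0\}$.*

The conditions in Eq. (2) are those of Ref. [2], with the common stationary state replaced by $\bar\omega$. In this form they are also necessary. The possible lines are Bohr frequencies of $H$, and they are the same for every law satisfying (J).

Each amplitude is a nonzero linear function of $\rho_0$, so a Haar-random pure initial state excites every line with probability one. If $\rho_0$ has weight outside $R$, the amplitudes can vary between realizations (Section D). Section B also extends (a) and (b) to discrete laws, where the criterion depends on the support of the law.

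*The full asymptotic state.—* Spectral lines need not exhaust what the system remembers. To describe the rest, consider any continuous family of channels $\Lambda_x$, $x\in\mathcal X\subset\mathbb R^m$, with Kraus operators $A_k(x)$. The parameter may be a waiting time, a collision time or a coupling strength. Let $(x_n)$ be stationary and ergodic, and put $\rho_n=\Lambda_{x_n}\cdots\Lambda_{x_1}[\rho_0]$.

Now $R$ denotes the span of the minimal nonzero subspaces invariant under all $A_k(x)$. A *word* $w$ is a finite product of the $\Lambda_x$, possibly empty, and $A_k(w)$ denotes the corresponding products of Kraus operators. The *memory algebra* is

$$\mathcal N=\{a\in\mathcal B(R):\ [a,A_k(w)^\dagger A_l(w)]=0\ \ \forall w,k,l\}, \tag{5}$$

with all operators restricted to $R$. As a finite-dimensional $*$-algebra, it has the form $\mathcal N=\bigoplus_j\mathcal B(\mathcal V_j)\otimes\mathbb 1$ on $R=\bigoplus_j\mathcal V_j\otimes\mathcal G_j$.

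Two channels *overlap* if there is no input state that they send to orthogonal outputs. A family is *linked* if any two members are joined by a finite chain of members in which neighbors overlap. Nearby channels overlap, so every connected family is linked.

**Theorem 2.** *Assume one of the following.*

**(A)** *The family is linked, and for every $n$ the law of $(x_1,\dots,x_n)$ has full support in $\mathcal X^n$.*

**(B)** *$\mathcal X$ is open and connected, the $A_k(x)$ are real-analytic, and the law of $(x_1,\dots,x_{d^2})$ is not concentrated on the zero set of a nonzero real-analytic function.*

*(a) On $R$, every dual map $\Lambda_x^*$ acts as a $*$-automorphism of $\mathcal N$.*

*(b) There is $c>0$ such that, with probability one and uniformly in $\rho_0$,*

$$\rho_n=\bigoplus_j V_{j,n}\,\varrho_j\,V_{j,n}^\dagger\otimes\sigma_{j,n}+O(e^{-cn}). \tag{6}$$

*Here $V_{j,n}:\mathcal V_j\to\mathcal V_{\pi_n(j)}$ is unitary, $\pi_n$ is a permutation, and $\sigma_{j,n}$ is a state on $\mathcal G_{\pi_n(j)}$. These depend on the realization but not on $\rho_0$. The operators $\varrho_j\ge0$ depend on the realization and linearly on $\rho_0$, but not on $n$. If $\rho_0$ is supported in $R$, then $\varrho_j$ is the partial trace over $\mathcal G_j$ of its $j$-th diagonal block.*

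*(c) Under* (B), *Lebesgue-almost every word of length $d^2$ strictly reduces any nonzero weight outside $R$. It also strictly reduces the trace distance between any two distinct states on $R$ that agree on $\mathcal N$.*

Equation (6) gives $\lim_n\|\rho_n-\rho_n'\|_1=\sum_j\|\varrho_j-\varrho_j'\|_1$. Thus the $\varrho_j$ are exactly what is remembered.

For unital channels with independent disorder, a non-random algebra of this kind was obtained in Ref. [14] without any linking condition. Theorem 2 removes unitality, and Section D shows that linking then cannot be omitted. Part (c) extends to random products the $d^2$ stabilization time known for powers of one channel [16].

For the collision model, take $\mathcal X=\mathbb R$ in Eq. (1). Then (B) follows from (J). It also holds for correlated stationary ergodic waiting times whenever the law of $d^2$ consecutive ones has an absolutely continuous component. The two definitions of $R$ agree, and

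$$\mathcal N=\mathcal T', \tag{7}$$

the commutant of the smallest subspace $\mathcal T\subset\mathcal B(R)$ that contains $\mathbb 1$ and is closed under $X\mapsto[H,X]$ and $X\mapsto K_k^\dagger XK_l$. So $\mathcal N$ can be computed by linear algebra, and it does not depend on the waiting-time statistics.

The algebra $\mathcal N$ contains $\mathcal C=\bigoplus_\lambda\mathcal C_\lambda$. Comparing the two settles when the state is asymptotically a finite sum of harmonics, as proposed in Ref. [2].

**Corollary.** *Assume* (J). *The convergence*

$$\rho_n-\sum_\lambda e^{-i\lambda t_n}\tilde\rho(\lambda)\to0 \tag{8}$$

*holds almost surely for every initial state if and only if $\mathcal N=\mathcal C$ and some state with support $R$ is stationary for every $\Lambda_\theta$. The convergence is then exponential.*

Either requirement can fail while the other holds (Section D).

*Example: the XXZ spin ring.—* Take $M\ge3$ spins on a ring, with

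$$H=\sum_{j=1}^M\Big[\sigma_x^{(j)}\sigma_x^{(j+1)}+\sigma_y^{(j)}\sigma_y^{(j+1)}+\Delta\sigma_z^{(j)}\sigma_z^{(j+1)}+\tfrac{\omega_0}2\sigma_z^{(j)}\Big].$$

As in Ref. [2], each ancilla starts in the spin-down state $|0\rangle$ and couples to site 1 through $H_{SA}=\sqrt{\Gamma/\tau}\,(\sigma_+^{(A)}\sigma_-^{(1)}+\mathrm{h.c.})$, with $\Gamma>0$. Let $\mathcal D$ be the dark subspace, spanned by the eigenvectors of $H$ that $\sigma_-^{(1)}$ annihilates. Dark states of lossy XXZ chains were studied in Ref. [17].

For every $M$ and all $\tau$ outside a discrete set, Section D shows that $R=\mathcal D$ and $\mathcal N=\mathcal C=\mathcal B(\mathcal D)$. Under (J), every initial state therefore satisfies, almost surely,

$$\rho_n=e^{-iHt_n}\varrho\,e^{iHt_n}+O(e^{-cn}) \tag{9}$$

for a random state $\varrho$ on $\mathcal D$. The persistent frequencies are exactly the differences of dark energies.

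For $M=4$ these frequencies are $0$, $\pm\omega_0$, $\pm(\omega_0-4\Delta)$ and $\pm(2\omega_0-4\Delta)$. The first two pairs were found in Ref. [2], and the third is their sum. No others occur.

*Conclusions.—* Under continuous random timing, dynamical symmetries on the recurrent subspace are the only source of sharp frequencies. Any further memory lies in a fixed algebra and evolves reversibly, and all other information decays exponentially. Our results concern finite dimension. They do not estimate how the rate $c$ scales with system size, or the lifetime of oscillations protected only by approximate symmetries.

## References

1. S. Seah, S. Nimmrichter and V. Scarani, Phys. Rev. E **99**, 042103 (2019).
2. G. Guarnieri, M. T. Mitchison, A. Purkayastha, D. Jaksch, B. Buča and J. Goold, arXiv:2104.13402.
3. S. Campbell, J. Eisert and G. Guarnieri, arXiv:2409.18516.
4. B. Buča, J. Tindall and D. Jaksch, Nat. Commun. **10**, 1730 (2019).
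5. B. Buča, C. Booker and D. Jaksch, SciPost Phys. **12**, 097 (2022).
6. B. Baumgartner and H. Narnhofer, arXiv:1101.3914.
7. R. Blume-Kohout, H. K. Ng, D. Poulin and L. Viola, arXiv:1006.1358.
8. V. V. Albert, arXiv:1803.00109.
9. L. Bruneau, A. Joye and M. Merkli, arXiv:0710.5908.
10. R. Movassagh and J. Schenker, arXiv:2004.14397.
11. L. Pathirana, arXiv:2605.00157.
12. O. Ekblad and J. Schenker, arXiv:2406.10982.
13. O. Ekblad and J. Schenker, arXiv:2604.09422.
14. O. Ekblad, arXiv:2502.14997.
15. H. Yoshida and R. Hamazaki, arXiv:2602.13095.
16. S. Singh, M. Rahaman and N. Datta, arXiv:2402.18703; S. Singh and N. Datta, arXiv:2504.10436.
17. B. Buča, C. Booker, M. Medenjak and D. Jaksch, New J. Phys. **22**, 123040 (2020).
18. M.-D. Choi, Illinois J. Math. **18**, 565 (1974).
19. M. M. Wolf, *Quantum Channels and Operations: Guided Tour*, lecture notes (2012).
20. J. Novotný, G. Alber and I. Jex, J. Phys. A **45**, 485301 (2012).
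21. N. Wiener and A. Wintner, Amer. J. Math. **63**, 415 (1941).
22. M. Rosenblatt, J. Math. Anal. Appl. **11**, 1 (1965).
23. M.-D. Choi and E. G. Effros, J. Funct. Anal. **24**, 156 (1977).

---

# Supplementary Material

Section A fixes notation and proves three lemmas. Sections B and C prove the theorems and the Corollary. Section D treats the examples.

## A — Preliminaries and notation

Let $P$ project onto $R$ and let $Q=\mathbb 1-P$. Dual maps are defined by $\mathrm{Tr}[Y\,w(X)]=\mathrm{Tr}[w^*(Y)X]$. We write $w_{m,n}=\Lambda_{x_n}\cdots\Lambda_{x_{m+1}}$, and $X\perp Y$ for positive operators with orthogonal supports. We use four standard facts [18, 19].

- **(F1)** A unital completely positive map $F$ obeys the Schwarz inequality $F(a^\dagger a)\ge F(a)^\dagger F(a)$. The elements $a$ for which equality holds for both $a$ and $a^\dagger$ form a $*$-algebra, the multiplicative domain. For such $a$ and any $b$, $F(ab)=F(a)F(b)$ and $F(ba)=F(b)F(a)$.
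- **(F2)** Channels contract the trace norm. For $X,Y\ge0$, $\|X-Y\|_1=\mathrm{Tr}[X+Y]$ if and only if $X\perp Y$. Hence a channel cannot make non-orthogonal states orthogonal.
- **(F3)** Every state satisfies $\|\rho-P\rho P\|_1\le2\sqrt{\mathrm{Tr}[Q\rho]}$.
- **(F4)** The powers of a channel have an idempotent limit point.

**Lemma 1.** *Let $\Theta\subset\mathbb R$ have a finite accumulation point. The minimal subspaces invariant under $\{A_k(\theta):\theta\in\Theta\}$ are exactly the minimal subspaces invariant under $H$ and all $K_k$. Each such $V$ is spanned by the subspaces $e^{-iHs}K_kV$, $s\in\mathbb R$.*

*Proof.* Let $V\ne0$ be invariant under the $A_k(\theta)$, $\theta\in\Theta$. By analyticity it is invariant for all real $\theta$. Hence $V^\sharp=\mathrm{span}_{s,k}\,e^{-iHs}K_kV$ is contained in $V$. It is nonzero and $H$-invariant, and $K_kV^\sharp\subset K_kV\subset V^\sharp$. Conversely, invariance under $H$ and $K_k$ implies invariance under every $A_k(\theta)$. So the minimal subspaces coincide and satisfy $V=V^\sharp$. ∎

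For a general family, put $\eta(w)=\|w^*(Q)\|$. Invariance of $R$ gives $w^*(Q)\le\eta(w)Q$, so $\eta$ is submultiplicative. Define also

$$\mathcal T_w=\mathrm{span}_{k,l}\,A_k(w)^\dagger A_l(w)\subset\mathcal B(R),\qquad R_w=\sum_kA_k(w)^\dagger R\subset\mathbb C^d,$$

where the Kraus operators are restricted to $R$ in the first definition only. Then $R_w$ is the support of $w^*(P)$. Expanding $\mathrm{Tr}[w(X)w(Y)]$ shows that, for $X,Y\ge0$ on $R$,

$$w(X)\perp w(Y)\iff X\,\mathcal T_w\,Y=0. \tag{S1}$$

Since $\mathbb 1\in\mathcal T_{w'}$ and $R\subset R_{w'}$ for every word $w'$, we have

$$\mathcal T_{w'w}=\mathrm{span}_{k,l}\,A_k(w)^\dagger\mathcal T_{w'}A_l(w)\supset\mathcal T_w,\qquad R_{w'w}=\sum_kA_k(w)^\dagger R_{w'}\supset R_w. \tag{S2}$$

Call $w$ *saturated* if both inclusions are equalities for every $w'$. The next lemma adapts the dimension count of Ref. [16] to products of different channels.

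**Lemma 2.** *Nonempty saturated words exist, and they satisfy $\eta(w)<1$. For an analytic family as in* (B), *all words of length $d^2$ outside the zero set of some nonzero analytic function are saturated.*

*Proof.* By Eq. (S2), a nonempty word maximizing $\dim\mathcal T_w+\dim R_w$ is saturated. Suppose that $w$ is saturated and that $\psi\neq0$ is orthogonal to $R_w$. Then all vectors $A_l(w')A_k(w)\psi$ are orthogonal to $R$. They span a nonzero invariant subspace, which contains a minimal one. This contradicts the definition of $R$. So $w^*(P)>0$, that is, $\eta(w)<1$.

In the analytic case, let $D_n$ be the largest value of $\dim\mathcal T_w$ over words of length $n$. It is attained exactly where a sum of squared moduli of minors is nonzero, which is an open dense subset of $\mathcal X^n$. Since $1=D_0\le D_1\le\dots\le d^2$, we have $D_{n+1}=D_n$ for some $n<d^2$.

This equality propagates. Let $v$ have length $n$ and $\dim\mathcal T_v=D_n$. Then $\mathcal T_{\Lambda_yv}=\mathcal T_v$ for all $y$, so Eq. (S2) gives $\mathcal T_{\Lambda_yv\Lambda_x}=\mathcal T_{v\Lambda_x}$. This space has dimension at most $D_{n+1}$. The words $\Lambda_yv\Lambda_x$ are dense among those of length $n+2$, so $D_{n+2}=D_{n+1}$.

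Thus $D_n$ is constant for $n\ge d^2$. A word of length $d^2$ attaining this dimension has $\mathcal T_{w'w}=\mathcal T_w$ for all $w'$. The same argument applies to $R_w$, and we multiply the two analytic functions. ∎

**Lemma 3.** *Let $f$ be a continuous submultiplicative function on words with values in $[0,1]$. Suppose $f(w_{0,L})<1$ with positive probability for some $L\ge1$. Then there is $c>0$ such that $f(w_{0,n})$ and $f(w_{\lfloor n/2\rfloor,n})$ are almost surely $O(e^{-cn})$.*

*Proof.* Put $h_j=1-f(w_{j,j+L})$. Cut $w_{m,n}$ into blocks of length $L$ in each of the $L$ possible ways, and take the geometric mean of the resulting bounds. This gives

$$f(w_{m,n})\le\exp\Big(-\frac1L\sum_{j=m}^{n-L}h_j\Big).$$

Birkhoff's theorem and $\mathbb Eh_0>0$ finish the proof. ∎

## B — Proof of Theorem 1

Let $\Theta$ be the support of the waiting-time law, and write $s=\tau+\theta$. Steps 1–3 do not use the accumulation point. They prove (a) and (b) for every i.i.d. law with finite mean, provided that $R$ is defined from the family $\{\Lambda_\theta\}_{\theta\in\Theta}$ and Eq. (2) is replaced by

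$$\mathcal C_\lambda=\{\Xi\in\mathcal B(R):\ A_k(\theta)\Xi=e^{-i\lambda s}\,\Xi A_k(\theta)\ \ \forall k,\ \forall\theta\in\Theta\}. \tag{S3}$$

Step 4 recovers Eq. (2) under (J).

Put $\mathcal M_\lambda=\mathbb E[e^{i\lambda s}\Lambda_\theta]$. Each minimal invariant subspace carries a stationary state of $\mathcal M_0$. The support of that state is invariant, so it is the whole subspace. Mixing finitely many such states gives $\bar\omega$.

A neighborhood of any word has positive probability, so Lemmas 2 and 3 apply to $\eta$. With (F3), almost surely,

$$\|\rho_n-P\rho_nP\|_1\le2\sqrt{\eta(w_{0,n})}=O(e^{-cn}). \tag{S4}$$

*Step 1: the fixed points of $\mathcal M_\lambda$ are exactly $\mathcal C_\lambda\bar\omega$.* We have $\mathcal M_\lambda^n[\rho_0]=\mathbb E[e^{i\lambda t_n}\rho_n]$. By Eq. (S4), bounded convergence and linearity, all fixed points lie in $\mathcal B(R)$. We restrict all maps to $R$ for the rest of this step, which follows the usual commutator argument for one channel [19, 20].

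Let $\mathcal M_\lambda^*[Y]=Y$ and put $B_k=e^{i\lambda s}YA_k(\theta)-A_k(\theta)Y$. Expanding gives

$$\mathbb E\sum_kB_k^\dagger B_k=\mathcal M_0^*[Y^\dagger Y]-Y^\dagger Y.$$

The right side has zero expectation in $\bar\omega$, which is faithful on $R$. So $B_k=0$ almost surely, and hence on all of $\Theta$. This says $Y\in\mathcal C_{-\lambda}$.

Conversely, $Y\in\mathcal C_{-\lambda}$ implies $\Lambda_\theta^*[Y]=e^{-i\lambda s}Y$. So the fixed space of $\mathcal M_\lambda^*$ is $\mathcal C_{-\lambda}$. Since $\mathcal M_\lambda^*[Y]^\dagger=\mathcal M_{-\lambda}^*[Y^\dagger]$, we also get $\mathcal C_{-\lambda}=\mathcal C_\lambda^\dagger$.

For $\Xi\in\mathcal C_\lambda$, Eq. (S3) gives

$$\Lambda_\theta[\Xi\bar\omega]=e^{-i\lambda s}\,\Xi\,\Lambda_\theta[\bar\omega]. \tag{S5}$$

Hence $\mathcal M_\lambda$ fixes $\mathcal C_\lambda\bar\omega$. A map and its dual have fixed spaces of equal dimension, so there are no other fixed points.

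*Step 2: amplitudes.* For $\Xi\in\mathcal C_\lambda$ put $r_n=e^{i\lambda t_n}\mathrm{Tr}[\Xi^\dagger\rho_n]$. On $R$ we have $\Lambda_\theta^*[\Xi^\dagger]=e^{-i\lambda s}\Xi^\dagger$. Therefore, for $n\ge m$,

$$r_n-r_m=e^{i\lambda t_n}\mathrm{Tr}\big[\Xi^\dagger\,w_{m,n}(\rho_m-P\rho_mP)\big].$$

By Eq. (S4), $r_n$ converges exponentially to a limit $r(\Xi)$. The sequence is constant if $\rho_0$ is supported in $R$. This proves (a).

*Step 3: all frequencies at once.* We need a statement of Wiener–Wintner type [21], which we prove directly. By linearity, it suffices to treat finitely many initial states. Put $Z_j=e^{i\lambda t_j}\rho_j$ and

$$S_n(\lambda)=\sum_{j=0}^{n-1}\big(Z_{j+1}-\mathcal M_\lambda[Z_j]\big).$$

For each $\lambda$, this is a martingale with increments of trace norm at most 2. Azuma's inequality, applied to the matrix entries, gives

$$\mathbb P\big(\|S_n(\lambda)\|_1>n^{3/4}\big)\le C_1e^{-C_2\sqrt n},$$

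with positive constants depending only on $d$. By the Borel–Cantelli lemma, almost surely $\|S_n(\lambda)\|_1\le n^{3/4}$ on the whole grid $n^{-3}\mathbb Z\cap[-n,n]$ for all large $n$.

The function $S_n$ is Lipschitz in $\lambda$ with constant at most $n(2t_n+\mathbb Es)$, which is almost surely $O(n^2)$. Hence, on a single event of probability one, $S_n(\lambda)/n\to0$ for every real $\lambda$.

Let $\bar Z_n=n^{-1}\sum_{j<n}Z_j$. Then

$$(1-\mathcal M_\lambda)\bar Z_n=\frac{S_n(\lambda)+Z_0-Z_n}{n}\to0.$$

By Step 1, every limit point of the bounded sequence $\bar Z_n$ lies in $\mathcal C_\lambda\bar\omega$. By Step 2, its pairing with each $\Xi_i^\dagger$ is $r(\Xi_i)$. These conditions determine it uniquely and give Eq. (4).

If $\Xi\neq0$ belongs to $\mathcal C_\lambda$, some state on $R$ has $\mathrm{Tr}[\Xi^\dagger\rho_0]\ne0$. This gives the final assertion of the theorem.

*Step 4: removing the dependence on the law.* Under (J), Lemma 1 identifies $R$. Equation (2) clearly implies Eq. (S3). Conversely, Eq. (S3) extends by analyticity to all real $s$. At $s=0$ it gives $[K_k,\Xi]=0$.

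Put $\Xi(s)=e^{-i\lambda s}e^{iHs}\Xi e^{-iHs}$. Then Eq. (S3) reads $\Xi(s)K_k=\Xi K_k$ for all $s$. Consequently,

$$(\Xi(s)-\Xi)\,e^{-iHs'}K_k=e^{i\lambda s'}e^{-iHs'}\big(\Xi(s+s')-\Xi(s')\big)K_k=0.$$

By Lemma 1, the ranges of the $e^{-iHs'}K_k$ on $R$ span $R$. So $\Xi(s)=\Xi$, which means $[H,\Xi]=\lambda\Xi$. ∎

## C — Proofs of Theorem 2 and the Corollary

The central step is the following deterministic statement. Elements of minimal rank are a classical tool for products of stochastic matrices [22], and Step 1 below is a variant of the Choi–Effros argument [23]. Linking enters in Steps 2 and 3.

**Proposition (rigidity).** *Restrict a linked family to $R$. Then every $\Lambda_x^*$ acts as a $*$-automorphism of $\mathcal N$. Moreover, the closure $\mathcal S$ of the set of words contains an idempotent $\Pi$ of minimal rank with $\mathrm{Ran}\,\Pi^*=\mathcal N$.*

*Proof.* The set $\mathcal S$ is a compact semigroup of channels. By (F4), it contains an idempotent $\Pi$ of minimal rank as a linear map. Put $\mathcal A=\mathrm{Ran}\,\Pi^*$. For $u\in\mathcal S$ define

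$$F_u=\Pi^*u^*,\qquad\alpha_u=F_u|_{\mathcal A},\qquad P_u=\text{support projection of }u\Pi(\mathbb 1).$$

For $Y\ge0$, we have $F_u(Y)=0$ if and only if $YP_u=0$.

The ranges of the $P_w$, with $w$ a word, span $R$. Indeed, their span is invariant. The channel $\Pi$ maps a state on a minimal invariant subspace $V$ to a state supported both in $V$ and in $P_{\rm id}$. So the span meets $V$, and therefore contains it.

*Step 1: $\mathcal A$ is a $*$-algebra and each $\alpha_u$ is an automorphism.* Let $G=F_u\Pi^*=(\Pi u\Pi)^*$. By minimality of the rank, $G$ and all limits of its powers are bijective on $\mathcal A$. An idempotent limit $\lim_jG^{n_j}$ therefore equals $\Pi^*$.

Let $G'$ be a limit point of $G^{n_j-1}\Pi^*$. It is unital and completely positive, it satisfies $G'G=\Pi^*$ and $G'=\Pi^*G'$, and it inverts $\alpha_u$ on $\mathcal A$. For $a\in\mathcal A$ and $b=\alpha_u(a)$, three uses of the Schwarz inequality give

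$$\Pi^*(a^\dagger a)=G'F_u\Pi^*(a^\dagger a)\ \ge\ G'F_u(a^\dagger a)\ \ge\ G'(b^\dagger b)\ \ge\ \Pi^*(a^\dagger a).$$

So all three inequalities are equalities.

The map $G'$ is injective on $\mathcal A$. The first equality thus shows that $F_u$ annihilates the positive operator $\Pi^*(a^\dagger a)-a^\dagger a$. This operator vanishes on every $P_u$, so it is zero. Hence $a^\dagger a\in\mathcal A$, and polarization shows that $\mathcal A$ is a $*$-algebra.

The second equality now gives $\alpha_u(a^\dagger a)=b^\dagger b$. So $\alpha_u$ is a $*$-automorphism, and $\mathcal A$ lies in the multiplicative domain of $F_u$.

We note two consequences. First, if $a\in\mathcal A$ and $aP_u=0$, then $\alpha_u(a^\dagger a)=0$, so $a=0$. Second, $P_u$ commutes with $\mathcal A$. Indeed, (F1) gives $F_u(a^\dagger(\mathbb 1-P_u)a)=0$, so $(\mathbb 1-P_u)aP_u=0$ for all $a\in\mathcal A$.

*Step 2: local representatives.* Fix $x$ and a Hermitian $a\in\mathcal A$, and put $b=\Lambda_x^*(a)$. We want to show $b\in\mathcal A$. For every $u\in\mathcal S$,

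$$F_u(b)^2\le F_u(b^2)\le F_u\Lambda_x^*(a^2)=\alpha_{\Lambda_xu}(a)^2=F_u(b)^2.$$

So $b$ lies in the multiplicative domain of $F_u$. Put $\beta_u=\alpha_u^{-1}F_u(b)\in\mathcal A$. Then $F_u((b-\beta_u)^2)=0$, which means

$$bP_u=\beta_uP_u. \tag{S6}$$

By Step 1, $\beta_u$ is the only element of $\mathcal A$ with this property.

We claim that $\beta_u=\beta_v$ whenever $u$ and $v$ overlap. Equation (S6) and its adjoint give $P_v(\beta_u-\beta_v)P_u=0$. Suppose $\beta_u\ne\beta_v$, and let $e\in\mathcal A$ be the support projection of their difference. Since $P_v$ commutes with $\mathcal A$, we obtain $P_veP_u=0$.

Choose a state $\rho$ supported in the nonzero projection $\alpha_u(e)$. Then $u\Pi(\rho)$ is supported in $eP_u$, while $v\Pi(\rho)$ is supported in $P_v$. So $u$ and $v$ send the state $\Pi(\rho)$ to orthogonal outputs, a contradiction.

*Step 3: all representatives agree.* By (F2), overlap is preserved under composition with a channel on either side. Changing one letter at a time, any two words of equal length are therefore joined by a chain of overlapping words. They have the same $\beta$.

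Choose words $w_j\to\Pi$, and let $u$ be any word. Then $\beta_{uw_j}=\beta_{w_ju}$. For large $j$, the word $uw_j$ overlaps $u\Pi$, and $w_ju$ overlaps $\Pi u$. Hence $\beta_{u\Pi}=\beta_{\Pi u}$.

But $P_{u\Pi}=P_u$ and $P_{\Pi u}\le P_{\rm id}$. Uniqueness in Eq. (S6) gives

$$\beta_u=\beta_{u\Pi}=\beta_{\Pi u}=\beta_{\rm id}.$$

Since the $P_u$ span $R$, we conclude $b=\beta_{\rm id}\in\mathcal A$. Thus $\Lambda_x^*$ preserves $\mathcal A$, where it equals the automorphism $\alpha_{\Lambda_x}$.

*Step 4: $\mathcal A=\mathcal N$.* Both algebras are spanned by projections. By Eq. (S1), a projection $e$ belongs to $\mathcal N$ exactly when $w(e)\perp w(\mathbb 1-e)$ for all words $w$.

If $e\in\mathcal A$, then $e=w^*(e')$ for a projection $e'\in\mathcal A$. The two outputs are then supported in $e'$ and $\mathbb 1-e'$, so $e\in\mathcal N$.

Conversely, let $e\in\mathcal N$. Taking limits gives $\Pi(e)\perp\Pi(\mathbb 1-e)$. Let $f$ be the support projection of $\Pi(e)$. Then $0\le\Pi^*(f)\le\mathbb 1$, $\mathrm{Tr}[e\,\Pi^*(f)]=\mathrm{Tr}\,e$ and $\mathrm{Tr}[(\mathbb 1-e)\Pi^*(f)]=0$. These force $e=\Pi^*(f)\in\mathcal A$. ∎

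**Proof of Theorem 2.** The family is linked in both cases, so the Proposition gives (a).

*Contraction.* Let $\mathcal N^\perp$ be the Hilbert–Schmidt complement of $\mathcal N$ in $\mathcal B(R)$. It equals $\ker\Pi$ and is invariant under all words. Let $\kappa(w)$ be the norm of $w$ on the Hermitian part of $\mathcal N^\perp$, taken with the trace norm. We set $\kappa=0$ if $\mathcal N^\perp=\{0\}$.

Every saturated word has $\kappa(w)<1$. Otherwise some nonzero Hermitian $X\in\mathcal N^\perp$, with positive and negative parts $X_\pm$, satisfies $w(X_+)\perp w(X_-)$. By Eq. (S1) and saturation, this orthogonality also holds for $w_jw$, where $w_j\to\Pi$. Then $\|w_jw(X)\|_1=\|X\|_1$, contradicting $w_jw(X)\to\Pi w(X)=0$.

Together with Lemma 2, this proves (c). It also shows that Lemma 3 applies to both $\kappa$ and $\eta$. Under (A) we use a neighborhood of one saturated word, and under (B) we use words of length $d^2$.

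*Convergence.* Let $\gamma_n$ be the automorphism of $\mathcal N$ induced by $w_{0,n}^*$, and put $\epsilon_n=2\sqrt{\eta(w_{0,n})}$. Define positive functionals on $\mathcal N$ by

$$\varphi_n(a)=\mathrm{Tr}[\gamma_n^{-1}(a)\rho_n].$$

For $n\ge m$, replacing $\rho_n$ by $w_{m,n}(P\rho_mP)$ in this formula gives exactly $\varphi_m(a)$. Hence (F3) gives $\|\varphi_n-\varphi_m\|\le\epsilon_m$. So $\varphi_n$ converges to a state $\varphi$ on $\mathcal N$, linear in $\rho_0$. Write $\varphi(a)=\mathrm{Tr}[a\varrho]$, with

$$\varrho=\bigoplus_j\varrho_j\otimes\frac{\mathbb 1}{\dim\mathcal G_j}\in\mathcal N.$$

If $\rho_0$ is supported in $R$, then $\varphi=\varphi_0$, which gives the last sentence of (b).

Put $X=P\rho_mP-w_{0,m}(\varrho)$, and let $X_1$ be its Hilbert–Schmidt projection onto $\mathcal N$. For $a\in\mathcal N$ we have $\mathrm{Tr}[aX]=(\varphi_m-\varphi)(\gamma_m(a))$. Taking $a=\mathrm{sgn}\,X_1$ gives $\|X_1\|_1\le\epsilon_m\le2$. Also $X-X_1\in\mathcal N^\perp$ has trace norm at most 4. Therefore

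$$\|\rho_n-w_{0,n}(\varrho)\|_1\le2\epsilon_m+4\kappa(w_{m,n}). \tag{S7}$$

With $m=\lfloor n/2\rfloor$, Lemma 3 makes the right side exponentially small, uniformly in $\rho_0$.

*Normal form.* Let $A_k$ be the Kraus operators of $w_{0,n}$ on $R$. Since $\gamma_n$ is multiplicative,

$$\sum_k\big(aA_k-A_k\gamma_n(a)\big)^\dagger\big(aA_k-A_k\gamma_n(a)\big)=0,$$

so $aA_k=A_k\gamma_n(a)$ for all $a\in\mathcal N$. An automorphism of $\mathcal N$ consists of a permutation $\pi_n$ of the blocks and unitaries $V_{j,n}$. By Schur's lemma, $A_k$ acts on block $j$ as $V_{j,n}\otimes G_{k,j}$ for some $G_{k,j}:\mathcal G_j\to\mathcal G_{\pi_n(j)}$. Thus $w_{0,n}(\varrho)$ has the form in Eq. (6), with $\sigma_{j,n}=\sum_kG_{k,j}G_{k,j}^\dagger/\dim\mathcal G_j$. ∎

**Specialization to collisions.** Assume (J). An analytic function that vanishes almost surely vanishes on $\Theta^{d^2}$. The identity theorem, applied one variable at a time, shows that it is zero. So (B) holds. Lemma 1 identifies the two definitions of $R$.

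To prove Eq. (7), consider the larger connected family with Kraus operators $e^{-iHs}K_ke^{-iHs'}$. By Lemma 1 it has the same $R$. Its spaces $\mathcal T_w$ together span $\mathcal T$, so its memory algebra is $\mathcal T'\subset\mathcal N$. Each of its words is a word of the original family preceded by a unitary channel. The two closed semigroups therefore have the same minimal rank. The Proposition gives $\dim\mathcal T'=\dim\mathcal N$, so the algebras are equal.

**Proof of the Corollary.** By Step 1 of Section B, $\mathcal C$ is closed under adjoints. Equation (S3) then shows that its elements commute with every $A_k(w)^\dagger A_l(w)$, so $\mathcal C\subset\mathcal N$.

For $\Xi\in\mathcal C_\nu$, stationarity of $\bar\omega$ gives $\mathrm{Tr}[\Xi\bar\omega]=\mathbb E[e^{i\nu s}]\,\mathrm{Tr}[\Xi\bar\omega]$. Under (J), $\mathbb E[e^{i\nu s}]\ne1$ for $\nu\neq0$. Since $\mathcal C_\lambda^\dagger\mathcal C_{\lambda'}\subset\mathcal C_{\lambda'-\lambda}$, different spaces $\mathcal C_\lambda$ are orthogonal for the inner product $\mathrm{Tr}[\Xi^\dagger\Xi'\bar\omega]$.

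Suppose both conditions hold, and choose $\bar\omega$ to be the common stationary state. Put $Z=\sum_\lambda\tilde\rho(\lambda)$. By Eq. (S5), $w_{0,n}(Z)$ is the sum in Eq. (8). For $\Xi\in\mathcal C_\lambda$, orthogonality gives $\mathrm{Tr}[\Xi^\dagger Z]=r(\Xi)=\varphi(\Xi^\dagger)$. As $\mathcal C=\mathcal N$, we get $Z-\varrho\in\mathcal N^\perp$. Equation (S7) and the decay of $\kappa(w_{0,n})$ prove exponential convergence.

Conversely, assume Eq. (8). For $\rho_0=\bar\omega$, the only nonzero coefficient is $\tilde\rho(0)=\bar\omega$. So $\rho_n\to\bar\omega$, and hence $\|\Lambda_{\theta_n}[\bar\omega]-\bar\omega\|_1\to0$ almost surely. These variables are identically distributed, so they vanish almost surely. By analyticity, $\Lambda_\theta[\bar\omega]=\bar\omega$ for all $\theta$.

Finally, suppose $\mathcal C\ne\mathcal N$. Take a nonzero Hermitian $X\in\mathcal N$ orthogonal to $\mathcal C$. It is traceless, so it is proportional to the difference of two states in $\mathcal N$. These states have the same amplitudes, so Eq. (8) makes their distance tend to zero. By Eq. (6), that distance has a positive limit, a contradiction. ∎

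## D — The XXZ ring and further examples

**The ring.** Let $\Omega_k=\langle k|e^{-i\tau(H+H_{SA})}|0\rangle$ and $K_k=e^{iH\tau}\Omega_k$, for $k=0,1$. The coupling vanishes on $\mathcal D\otimes|0\rangle$, so $K_0=\mathbb 1$ and $K_1=0$ on $\mathcal D$. Each dark eigenvector thus spans a minimal invariant subspace, and $\mathcal D\subset R$.

A cycle lowers the mean excitation number by $\mathrm{Tr}[\Omega_1^\dagger\Omega_1\rho]$. Stationarity of $\bar\omega$ forces $\Omega_1R=0$. As $R$ is $H$-invariant,

$$\mathcal D\subset R\subset\bigcap_{j<d}\ker(\Omega_1H^j).$$

The operator $\Omega_1/\sqrt\tau$ is an entire function of $\sqrt\tau$ and equals $-i\sqrt\Gamma\,\sigma_-^{(1)}$ at $\tau=0$. There, the common kernel of the operators $\Omega_1H^j/\sqrt\tau$ is exactly $\mathcal D$. A minor witnessing this rank vanishes only on a discrete set of $\tau$. Outside that set $R=\mathcal D$, and $\Lambda_\theta$ acts on $R$ as free evolution. This gives $\mathcal N=\mathcal C=\mathcal B(\mathcal D)$ and Eq. (9).

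For $M=4$, the swap of sites 2 and 4 commutes with $H$ and $\sigma_-^{(1)}$. So $\mathcal D$ splits into the singlet and triplet sectors of this pair.

In the singlet sector, $H=\frac{\omega_0}2(\sigma_z^{(1)}+\sigma_z^{(3)})$. This yields two dark states, with energies $-\omega_0$ and $0$.

In the triplet sector, a dark vector $\psi$ satisfies $0=\sigma_-^{(1)}H\psi=2(\sigma_-^{(2)}+\sigma_-^{(4)})\psi$. Hence $\psi$ lies in the span of $|0000\rangle$ and $|0010\rangle$. The same must hold for $H\psi$, which excludes any component along $|0010\rangle$. Only the vacuum remains, with energy $4\Delta-2\omega_0$. The differences of the three energies are the frequencies in the main text.

**A line without a common stationary state.** Take two qubits with $H=\frac12(\omega_1\sigma_z^{(1)}+\omega_2\sigma_z^{(2)})$, where $\omega_1\omega_2\neq0$. Let an instantaneous collision reset qubit 1 to $|+\rangle$. Then $R=\mathbb C^4$ and $\mathcal N=\mathcal C=\mathbb 1\otimes\mathcal B(\mathbb C^2)$, so there is a line at $\omega_2$. The output on qubit 1 is $e^{-i\omega_1\theta\sigma_z/2}|+\rangle$, so no state is stationary for all $\theta$. The hypothesis of Ref. [2] is therefore not necessary for oscillation.

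**Memory without a line.** Take a qubit with $H=\omega\sigma_z/2$ and one Kraus operator $K=e^{-i\delta\sigma_z/2}$, where $\delta\notin2\pi\mathbb Z$. The maximally mixed state is always stationary. Here $\mathcal N=\mathcal B(\mathbb C^2)$, while $\mathcal C$ contains only diagonal matrices. The coherence is proportional to $e^{-i(\omega t_n+n\delta)}$. It never decays, yet under (J) it produces no spectral line.

**A random amplitude.** Take three levels $a,b,e$, with $H=\lambda|b\rangle\langle b|$, $\lambda\ne0$ and $\tau=0$. For $0<q<1$, let

$$K_0=|a\rangle\langle a|+|b\rangle\langle b|+\sqrt{1-q}\,|e\rangle\langle e|,\qquad K_1=\sqrt{q/2}\,\big(|a\rangle+|b\rangle\big)\langle e|.$$

Start from $|e\rangle$. The collision at time $t_j$ adds $q(1-q)^j/2$ to $\langle b|\rho|a\rangle$, so

$$r\big(|b\rangle\langle a|\big)=\frac q2\sum_{j\ge0}(1-q)^je^{i\lambda t_j}.$$

The frequency is fixed, but the amplitude depends on the realization.

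**Linking cannot be omitted.** On $\mathbb C^4$, consider the two channels with Kraus operators $\{|f(i)\rangle\langle i|\}_i$ and $\{|g(i)\rangle\langle i|\}_i$, where

$$f:(1,2,3,4)\mapsto(1,2,1,2),\qquad g:(1,2,3,4)\mapsto(3,4,4,3).$$

Apply them independently with equal probabilities. Every basis state can be reached from every other, so $R=\mathbb C^4$. The ranges of the two dual maps are the diagonal matrices constant on the blocks of $\{13|24\}$ and of $\{14|23\}$, respectively. They intersect only in the scalars. So $\mathcal N=\mathbb C\mathbb 1$, and no larger algebra is mapped onto itself by both dual maps.

Nevertheless, both $f$ and $g$ map each of the pairs $\{1,2\}$ and $\{3,4\}$ onto one of these pairs. The states $|1\rangle$ and $|2\rangle$ therefore remain orthogonal forever, and Eq. (6) fails.
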